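\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Pivot}{\textnormal{\textsc{Pivot}}}
\newcommand{\Probe}{\textnormal{\textsc{Probe}}}
\newcommand{\none}{\textnormal{none}}

\title{A short proof that the Hamilton cycle problem can be solved\\ in optimal time with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anastos showed that, for every $p$, a deterministic algorithm can find a Hamilton cycle in $G\sim G(n,p)$, or certify that there is none, with probability $1-o(n^{-7})$ and in optimal time. It takes $O(n)$ time given randomly ordered adjacency lists, and $O(n/p)$ time and $(1+o(1/\log\log n))n/p$ queries given the adjacency matrix. We give a short proof of both statements. In each model we cover the vertices greedily by paths and then apply the same merging procedure. The proof relies only on Chernoff bounds and textbook data structures.
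\end{abstract}

\section{Introduction}
A graph is Hamiltonian if one of its cycles, called a Hamilton cycle, contains all of its vertices. Recognizing such graphs is $\mathcal{NP}$-complete \cite{karp}. Random inputs are much easier. Let $G(n,p)$ be the random graph on $[n]$ whose edges are present independently with probability $p$. After the work of P\'osa \cite{posa} and Korshunov \cite{korshunov}, it was shown by Koml\'os and Szemer\'edi \cite{ks} and Bollob\'as \cite{bollobas} that $G(n,p)$ becomes Hamiltonian around $p=(\log n+\log\log n)/n$, when its minimum degree reaches two. Bollob\'as, Fenner and Frieze \cite{bff} matched this threshold with a polynomial-time algorithm. Further references can be found in \cite{frieze}.

The best running time one can hope for depends on the form of the input. With the adjacency matrix, about $n/p$ entries must be read just to see $n$ edges. Gurevich and Shelah \cite{gs}, Thomason \cite{thomason}, and Alon and Krivelevich \cite{ak} achieved time $O(n/p)$ for successively smaller $p$. Ferber, Krivelevich, Sudakov and Vieira \cite{fksv} achieved $(1+o(1))n/p$ queries everywhere above the threshold, with no restriction on time.

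With randomly ordered adjacency lists the target is $O(n)$. Angluin and Valiant \cite{av} came within a factor $\log^2n$ of it when $np/\log n$ exceeds a large constant, and Nenadov, Steger and Su \cite{nss} reached it in the same range. Both algorithms are randomized. Finally, Anastos \cite{anastos} gave optimal deterministic algorithms for both kinds of input and all $p$. The table below, adapted from \cite{nss,anastos}, lists the running times.

\begin{center}
\begin{tabular}{llll}
\hline
\textbf{Authors}&\textbf{Input}&\textbf{Time}&\textbf{Range}\\ \hline
Angluin, Valiant \cite{av}&lists&$O(n\log^2n)$&$p\ge C_1\log n/n$\\
Bollob\'as, Fenner, Frieze \cite{bff}&either&$n^{4+o(1)}$&all $p$\\
Gurevich, Shelah \cite{gs}&matrix&$O(n/p)$&$p$ constant\\
Thomason \cite{thomason}&matrix&$O(n/p)$&$p\ge 12n^{-1/3}$\\
Alon, Krivelevich \cite{ak}&matrix&$O(n/p)$&$p\ge 70n^{-1/2}$\\
Nenadov, Steger, Su \cite{nss}&lists&$O(n)$&$p\ge C_2\log n/n$\\
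Anastos \cite{anastos}&lists; matrix&$O(n)$; $O(n/p)$&all $p$\\ \hline
\end{tabular}
\end{center}

\subsection{Our results}
We give a new proof of the two main theorems of \cite{anastos}. As in that paper, \emph{w.s.h.p.} (with sufficiently high probability) means with probability $1-o(n^{-7})$.

A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path. A \emph{certificate} is a set $S$ of at most $9$ vertices such that no linear forest in $G$ gives every vertex of $S$ degree two. If $n>18$, a certificate proves that $G$ is not Hamiltonian, because the edges of a Hamilton cycle that meet $S$ would form such a forest.

\begin{theorem}\label{thm:lists}
There is a deterministic algorithm that, given the adjacency lists of a graph $G$, returns a Hamilton cycle, a certificate or FAILURE, and has the following property. For every $p=p(n)\in[0,1]$, if $G\sim G(n,p)$ and the lists are ordered independently and uniformly at random, then w.s.h.p.\ it returns a Hamilton cycle or a certificate in $O(n)$ time.
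\end{theorem}

\begin{theorem}\label{thm:matrix}
There is a deterministic algorithm that, given the adjacency matrix of a graph $G$, returns a Hamilton cycle, a certificate or FAILURE, and has the following property. For every $p=p(n)\in[0,1]$, if $G\sim G(n,p)$, then w.s.h.p.\ it returns a Hamilton cycle or a certificate in $O(n/p)$ time, having queried at most $(1+O((\log n)^{-0.1}))n/p$ entries.
\end{theorem}

The error term in Theorem \ref{thm:matrix} is $o(1/\log\log n)$, which is the bound stated in \cite{anastos}. Neither algorithm needs to know $p$.

Both algorithms have two phases. Phase 1 covers the vertices greedily by paths. In Phase 2 one endpoint moves around by P\'osa rotations, while every other endpoint waits with a precomputed tree of rotations. When the moving endpoint finds an edge to a suitable leaf, the number of paths drops by one. Each tree branches at \emph{both} path-neighbors of each pivot, so it has many suitable leaves however the paths have been rearranged since it was built. We also tolerate long cycles for a while, which makes a rotation cheap as long as there are many paths.

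This one procedure takes us from a linear number of paths down to a Hamilton cycle. It replaces the four perfect matchings used in \cite{anastos} for lists, the analysis of the Karp--Sipser algorithm on random graphs of minimum degree two used there for the matrix, the final rotation phase, and the separate treatment of large $p$.

Several ingredients come from earlier work. A randomly moving endpoint, with paths kept in balanced trees, goes back to \cite{av}. Shortening a walk by storing neighborhoods of its targets is how \cite{nss} finds perfect matchings. That an undisturbed pivot always yields one of its two original neighbors is used, for example, by Knox, K\"uhn and Osthus \cite{kko}, and rotations of linear forests are developed in \cite{dmmps}. Our way of storing paths resembles the two-level representations of tours in \cite{fjmo}. Covering low-degree vertices by exhaustive search, and the resulting certificates, are from \cite{anastos}. The idea of doing so on demand, overwriting the current paths, appears in \cite{anastosavg}.

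Logarithms are natural and $n$ is large. If $X$ is binomial with mean $\mu$, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr(X\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/2}\quad(0<\varepsilon<1),\qquad
\Pr(X\ge a)\le e^{-\mu}(e\mu/a)^a\quad(a\ge\mu),
\end{equation}
and the last expression also bounds $\Pr(X\le a)$ for $0<a\le\mu$. By stochastic domination, these bounds apply to successive trials whose success probabilities, given the past, are bounded on the appropriate side. If such a bound holds only w.s.h.p., we stop at the first trial where it fails, at a total cost of $o(n^{-7})$.

We use a RAM with words of $O(\log n)$ bits, and three facts from \cite[Exercise 2.12, Sections 4.12 and 4.7]{ahu}. An $n\times n$ table can be used without initialization in $O(1)$ time per access. Sequences of length at most $L$ can be stored in balanced trees, built in linear time, so that splitting, concatenating, and finding the sequence that contains an element (with its length) take $O(\log L)$ time. Finally, $m$ union--find operations on $[n]$ take $O(n+m\log^*n)$ time.

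\section{Hamilton cycles from randomly ordered adjacency lists}\label{sec:lists}
Let $G\sim G(n,p)$ and $p^*=0.99\log n/n$. Give every ordered pair $(v,u)$ an independent uniform label $\ell(v,u)\in[0,1]$. We may assume that the list of $v$ is sorted by increasing $\ell(v,\cdot)$. The labels are used only in the analysis. Call $v$ \emph{small} if it has fewer than $np/1000$ neighbors $u$ with $\ell(v,u)\le0.99$. The next three lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:typical}
If $p<p^*$ then w.s.h.p.\ $G$ has an isolated vertex. If $p\ge p^*$ then w.s.h.p.
\begin{itemize}
\item[(a)] at most $n^{0.1}$ vertices are small, and none is small if $np\ge10\log n$;
\item[(b)] every ball of radius $20$ in $G$ contains at most $9$ small vertices.
\end{itemize}
\end{lemma}

The algorithm first looks for an empty list, and if it finds one it returns that vertex as a certificate. This proves Theorem \ref{thm:lists} for $p<p^*$. The test can only stop the algorithm with a correct answer, so we now ignore it and assume $p\ge p^*$.

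The lists are read only through the following procedure. $\Sample(v)$ continues along the list of $v$ to the first entry $u$ for which the edge $uv$ is not yet \emph{known}, records $uv$ as known, and returns $u$. If the list runs out, it returns ``none''. Each known edge is skipped at most once, so $m$ samples take $O(m)$ time.

Let $t_v=\ell(v,u)$ if the last sample at $v$ returned $u$, let $t_v=1$ if it returned none, and let $t_v=0$ if there has been no sample at $v$. The \emph{past} consists of all answers so far together with these values. Put
\[
Z(v)=\{v\}\cup\{u: uv\text{ is known}\}\cup\{u:t_u>0.99\}.
\]

\begin{lemma}\label{lem:sample}
Given any past in which $|Z(v)|\le3n^{0.1}$, every $X\subseteq[n]$ satisfies
\[
\Pr(\Sample(v)\in X)\le\frac{101|X|}{n},\qquad
\Pr(\Sample(v)\in X\cup\{\none\})\ge\frac{|X|-3n^{0.1}}{100n}.
\]
\end{lemma}

A \emph{search at $v$ avoiding $X$} repeats $\Sample(v)$ until the answer is a vertex outside $X$ or none. A single sample is a search avoiding $\emptyset$.

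\begin{lemma}\label{lem:search}
There is an absolute constant $\rho>0$ with the following property. Suppose that an algorithm makes $O(n)$ searches, at most $2\sqrt{\log n}$ of them at any one vertex, and each avoiding a set of at most $\rho n$ vertices. Then w.s.h.p.
\begin{itemize}
\item[(a)] it makes $O(n)$ samples;
\item[(b)] every vertex lies on fewer than $(\log n)/2000$ known edges;
\item[(c)] $|Z(v)|\le2n^{0.1}$ for all $v$ at all times.
\end{itemize}
\end{lemma}

\subsection{Phase 1: Building paths greedily}\label{sec:greedy}
Let $x_0\ge32$ be a constant power of two, to be fixed in Section \ref{sec:read}. Put $\delta=x_0^{-5}$ and choose a constant $K$ with $(1-\delta/101)^K\le\delta/2$.

Start a path at an unvisited vertex. At its last vertex $v$, take up to $K$ samples. As soon as one returns an unvisited vertex, append that vertex and continue from it. If no sample does, start a new path. Stop when all vertices have been visited, and return FAILURE if there are more than $2\delta n$ paths.

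\begin{lemma}\label{lem:greedy}
W.s.h.p.\ Phase 1 does not return FAILURE.
\end{lemma}
\begin{proof}
At most $\delta n+1$ paths end when fewer than $\delta n$ vertices are unvisited. By Lemma \ref{lem:search}(c), w.s.h.p.\ at most $2n^{0.1}$ end at a vertex whose list ran out. Every other path ends because $K$ samples in a row returned visited vertices while at least $\delta n$ vertices were unvisited. By Lemma \ref{lem:sample}, this has conditional probability at most $(1-\delta/101)^K\le\delta/2$ at each vertex. By \eqref{eq:chernoff}, w.s.h.p.\ it happens at most $0.9\delta n$ times.
\end{proof}

\subsection{Phase 2: Merging the paths}\label{sec:merge}
This subsection and the next do not depend on the form of the input. We are given a power of two $x_0$ with $32\le x_0\le\log n$, and a spanning linear forest $F\subseteq G$ with at most $2n/x_0^5$ paths. We first cut $F$ into at most $3n/x_0^5$ paths with at most $x_0^5$ vertices each.

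Phase 2 runs in rounds. Each round has a parameter $x$ with $x^5\le n$, the first being $x_0$. The round starts with at most $3n/x^5$ paths. If $x^6>n$ it produces a Hamilton cycle, and otherwise it produces at most $3n/x^6$ paths. At the start and at the end, each path has at most $x^6$ vertices. The next parameter is the largest power of two $x'$ with $x'^5\le x^6$. Since $x'\ge\max\{2x,x^{1.1}\}$, there are $O(\log\log n)$ rounds, and summing over them gives
\begin{equation}\label{eq:sums}
\sum_x\Big(\frac nx+n^{0.9}\Big)=O\Big(\frac n{x_0}\Big),\qquad
\sum_x\Big(\frac nx+n^{0.9}\Big)\log^3x=O(n).
\end{equation}

Fix a round. A graph on $[n]$ is \emph{admissible} if it has maximum degree at most two and each of its cycles is a Hamilton cycle or has more than $x^6$ vertices. A doubled edge counts as a cycle of length two. Throughout the round $F$ is an admissible subgraph of $G$. Its \emph{ends} are its vertices of degree less than two, and $k=n-|E(F)|$ is its number of path components.

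\paragraph{Storing $F$.}
We partition the vertices into subpaths of $F$ with at most $x^6$ vertices, called \emph{blocks}. Initially the blocks are the paths of $F$. Each block is kept in two balanced trees, one for each direction. The edges of $F$ outside the blocks are \emph{links}. An edge is inserted as a link, and deleting an edge of a block splits that block. Whenever a link joins two different blocks with at most $x^6$ vertices in total, we concatenate them.

\begin{observation}\label{obs:blocks}
In $O(\log x)$ time we can delete an edge, or insert one and learn whether $F$ remains admissible. If $F$ is admissible and is not a Hamilton cycle, it has at most $2n/x^6$ links.
\end{observation}
\begin{proof}
An update triggers at most two concatenations, at the new link or at the links of the split block. A cycle has at most $x^6$ vertices exactly when it consists of one block and one link, and this can be checked on insertion. For the last claim, each link joins two different blocks with more than $x^6$ vertices in total, and each block meets at most two links.
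\end{proof}

\paragraph{Pivots and trees.}
Some vertices are \emph{marked}, and marks are never removed. At the start of Phase 2 we mark the ends. A vertex is \emph{free} if it and its two $F$-neighbors are unmarked. We access $G$ through two procedures, whose implementation depends on the model. The first is as follows.
\begin{itemize}
\item $\Pivot(v)$ returns a free vertex $y$ with $vy\in E(G)$, and marks $y$ and its two $F$-neighbors.
\end{itemize}
A \emph{tree} is grown from an end $a$, its \emph{root}, which is the node of depth $0$. At each node $v$ of depth less than $r=2\log_2x$ we call $\Pivot(v)$ twice. The two vertices returned are the \emph{pivots} of $v$, and their four $F$-neighbors are the \emph{children} of $v$, which are nodes of the next depth. The vertices of the tree are its nodes and pivots, and they are all distinct. The $4^r=x^4$ nodes of depth $r$ are its \emph{leaves}. Growing a tree takes fewer than $x^4$ calls and does not change $F$.

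Let $u$ be a node, reached from the root through nodes $a=u_0,u_1,\dots,u_j=u$ and pivots $y_1,\dots,y_j$. Define
\[
F_u=F-\{y_1u_1,\dots,y_ju_j\}+\{u_0y_1,\dots,u_{j-1}y_j\}.
\]
This subgraph of $G$ has $u$ as an end in place of $a$. Given an end $z$ outside the trees, call $u$ \emph{usable} if $F_u+uz$ is admissible. By Observation \ref{obs:blocks}, we can test this in $O(\log^2x)$ time by making the changes and undoing them. The second procedure is as follows.
\begin{itemize}
\item $\Probe(z)$ returns either a usable leaf $u$ with $uz\in E(G)$, or nothing.
\end{itemize}
Either procedure may instead report that its argument is \emph{stuck}, and supply all of its neighbors in $G$. In that case we abandon the current iteration of the loop in Algorithm \ref{alg:round}, together with any unfinished tree, and run Algorithm \ref{alg:repair} on the stuck vertex before returning to the loop.

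\begin{algorithm}[H]
\caption{Round$(x)$}\label{alg:round}
\begin{algorithmic}[1]
\State Start with $B=\emptyset$ and no trees.
\While{$k>n/x^6$}
\State If every end is a root, discard one tree. Let $b$ be an end that is not a root.\label{l:choose}
\State Let $y=\Pivot(b)$. Replace $F$ by an admissible $F-yz+by$, where $yz\in E(F)$.\label{l:rotate}
\If{some end other than $z$ is not a root}
\State Grow a tree with root $z$.
\ElsIf{$\Probe(z)$ returns a leaf $u$}
\State Replace $F$ by $F_u+uz$ and discard the tree containing $u$.\label{l:join}
\EndIf
\EndWhile
\State If $F$ is a Hamilton cycle, output it. Otherwise delete all links and mark their endpoints.
\end{algorithmic}
\end{algorithm}

Line \ref{l:rotate} is a \emph{rotation} and line \ref{l:join} is a \emph{join}. A rotation is always possible without creating a cycle: if $y$ is on the path of $b$, take for $z$ its neighbor on the side of $b$, and otherwise take either neighbor. A rotation preserves $k$, and a join decreases it by one. If $x^6>n$, the loop ends with $k=0$, so $F$ is a Hamilton cycle. Otherwise Observation \ref{obs:blocks} shows that deleting the links leaves at most $3n/x^6$ paths, as promised.

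\begin{algorithm}[H]
\caption{Repair$(v)$}\label{alg:repair}
\begin{algorithmic}[1]
\State Add $v$ to $B$. Let $S$ be the set of vertices that can be reached from $v$ within $B$ by steps of $G$-distance at most two. If $|S|>9$, return FAILURE.
\State By trying all choices of two edges at each vertex of $S$, look for a linear forest $Q\subseteq G$, formed by edges that meet $S$, in which all of $S$ has degree two. If there is none, output $S$ and stop.
\State Mark $V(Q)$ and its $F$-neighbors, and discard every tree containing one of these vertices.
\State Delete all edges of $F$ that meet $V(Q)$, and add $Q$ to $F$.
\end{algorithmic}
\end{algorithm}

A set $S$ output here is a certificate. A repair creates no cycle, and changes $F$ only within $G$-distance two of $S$. As $|V(Q)|\le27$, it increases $k$ by at most $54$ and marks at most $81$ vertices.

\begin{observation}\label{obs:inv}
The following hold between iterations.
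\begin{itemize}
\item[(a)] Every end is marked, as is every vertex at which $F$ has changed during Phase 2.
\item[(b)] The trees are disjoint, and $F$ has not changed at any vertex of a tree since that tree was grown.
\item[(c)] Every vertex of $B$ is marked, has degree two in $F$, and lies in no tree.
\end{itemize}
In particular, a vertex is stuck at most once per round.
\end{observation}
\begin{proof}
A rotation changes $F$ only at an end that is not a root and at two newly marked vertices. A new tree consists of vertices marked in that iteration. A join changes $F$ only at $z$ and in the discarded tree. A repair marks the vertices it affects, discards their trees and gives $S$ degree two. It does not affect $B\setminus S$, which is at distance at least three from $S$. This proves (a)--(c). Calls are made only at ends and at newly marked vertices, so none is made at a vertex of $B$.
\end{proof}

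Finally, we impose two limits, where $C$ is a large absolute constant. Phase 2 returns FAILURE rather than make more than $C(n/x+n^{0.9})$ calls to $\Pivot$ and $\Probe$ in one round, or more than $\sqrt{\log n}$ calls in total at one vertex. Each call leads to $O(1)$ marks, and the ends of the rounds contribute $O(n/x_0^6)$ more. So by \eqref{eq:sums}, on every input,
\begin{equation}\label{eq:budget}
\text{the number of calls and the number of non-free vertices are }O(n/x_0),
\end{equation}
with an absolute implied constant.

\subsection{Phase 2: Counting the iterations}
The next lemma is the reason for keeping both neighbors of each pivot.

\begin{lemma}\label{lem:usable}
Whenever $\Probe(z)$ is called, there is a set of at least $n/(2x^4)$ usable leaves, and its elements can be listed in $O(\log^3x)$ time each.
\end{lemma}
\begin{proof}
Every end other than $z$ is a root. If $k\ge2$, each of the $k-1$ paths not containing $z$ has a root, and that root is usable. If $k=1$ then $x^6>n$, so $F$ is a Hamilton path and its other end is usable. Thus at least $k/2$ roots are usable, and at most one root is not.

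Let $v$ be a usable node and $y$ one of its pivots. We claim that one of the two $F$-neighbors of $y$ is usable. By Observation \ref{obs:inv}(b) they are children of $v$. They are also the neighbors of $y$ in the admissible graph $H=F_v+vz$, and each such neighbor $w$ satisfies
\[
F_w+wz=H-vz-yw+vy+wz.
\]
If $y$ lies in the component of $H$ containing $vz$, orient that component so that $z$ follows $v$, and let $w$ follow $y$. The exchange then just reverses a segment of the component. If $y$ lies in another component, take either $w$. The exchange then turns two paths into two paths, a path and a cycle into a path, or two cycles into one cycle. In every case the result is admissible, which proves the claim.

Keeping one usable child for each pivot gives $2^r=x^2$ usable leaves below each usable root, and hence at least $kx^2/2>n/(2x^4)$ in total. A depth-first traversal reaches each successive one after $O(r)$ tests.
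\end{proof}

Call an iteration \emph{idle} if it consists of a rotation and a call to $\Probe$ that returns nothing. We need only two properties of the implementation.
\begin{itemize}
\item[(C1)] Every vertex reported stuck has degree less than $np/1000$ in $G$.
\item[(C2)] At the start of each iteration, the probability, given the past, that this iteration and the next are both idle is at most $1-1/(300x^4)$.
\end{itemize}

\begin{lemma}\label{lem:main}
Suppose that $p\ge p^*$ and that w.s.h.p.\ (C1) and (C2) hold throughout. Then w.s.h.p.\ Phase 2 does not return FAILURE, and spends $O(n)$ time outside the calls.
\end{lemma}
\begin{proof}
We first derive some deterministic consequences of (C1) and Lemma \ref{lem:typical}(a),(b).

\emph{Repairs.} Stuck vertices are small, so a round has at most $n^{0.1}$ repairs. If $|S|>9$ in Repair$(v)$, then ten small vertices would lie within distance $18$ of $v$. Hence $|S|\le9$, and the repair changes $F$ only within distance $18$ of $v$. It follows that each vertex is affected by at most $9$ repairs per round. If any vertex is stuck then $np<10\log n$, so stuck vertices have degree less than $\log n$. A repair therefore takes $|B|(\log n)^{O(1)}$ time, and all repairs together take $n^{0.2+o(1)}$ time. Here and below, the cost of discarding a tree is charged to the calls that grew it.

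\emph{Calls at one vertex.} At most two calls are made at $v$ in the iteration in which it is first marked. Any other call at $v$ is in line \ref{l:rotate} with $b=v$, and results in an increase of the $F$-degree of $v$. This degree decreases only in a rotation with $z=v$, which happens at most once, in a repair affecting $v$, or at the end of a round. So $O(\log\log n)$ calls are made at $v$, and the second limit is not reached.

\emph{Non-idle iterations.} In a round, both $k$ and the number of joins are at most $3n/x^5+54n^{0.1}$. A join discards one tree, and a repair at most $81$. Line \ref{l:choose} discards a tree only directly after a join or a repair, since any other iteration leaves an end that is not a root. At most $2k$ trees exist at any time. Thus $O(n/x^5+n^{0.1})$ trees are grown. Hence the round has at most $N=C'(n/x^5+n^{0.1})$ non-idle iterations, where $C'\ge1$ is an absolute constant that does not depend on $C$.

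We now use (C2). Group the iterations of a round into consecutive pairs and let $m=\lceil600x^4N\rceil$. If the round has more than $2m$ iterations, then at most $N$ of the first $m$ pairs contain a non-idle iteration. Since
\[
\Pr\big(\Bin(m,1/(300x^4))\le N\big)\le e^{-N/4}\le e^{-n^{0.1}/4},
\]
w.s.h.p.\ this happens in no round. Each round then makes at most $4m+x^4N$ calls. As $x^4\le n^{0.8}$, this is less than $C(n/x+n^{0.9})-1$ for a suitable absolute constant $C$. So the first limit is not reached either.

We keep the links, the trees and the ends that are not roots in doubly linked lists. Apart from the repairs and $O(n)$ time for setting up blocks and deleting links, the work is $O(\log^2x)$ per call. By \eqref{eq:sums} it totals $O(n)$.
\end{proof}

\subsection{Phase 2: Reading the lists}\label{sec:read}
We implement $\Pivot(v)$ as a search at $v$ avoiding the non-free vertices. $\Probe(z)$ takes one sample at $z$ and returns it if it is a usable leaf. If a sample at $v$ returns none, then all edges at $v$ are known, and either procedure reports that $v$ is stuck. Using \eqref{eq:budget}, we fix the constant $x_0$ so large that at most $\rho n$ vertices are ever non-free.

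\begin{proof}[Proof of Theorem \ref{thm:lists}]
The two phases together make $O(n)$ searches, at most $K+\sqrt{\log n}$ of them at any one vertex. So Lemma \ref{lem:search} applies, and its part (b) gives (C1).

For (C2), suppose that the bound in part (c) holds at the start of an iteration, and that the iteration reaches $\Probe(z)$. In the meantime only $b$ has been sampled, so $Z(z)$ has gained at most the vertex $b$. By Lemmas \ref{lem:sample} and \ref{lem:usable}, the sample at $z$ leads to a join or a repair with probability at least
\[
\frac{n/(2x^4)-3n^{0.1}}{100n}\ge\frac1{300x^4},
\]
where we used $x^4\le n^{0.8}$. Thus (C2) holds w.s.h.p.

By Lemmas \ref{lem:greedy} and \ref{lem:main}, w.s.h.p.\ the algorithm outputs a Hamilton cycle or a certificate. The samples take $O(n)$ time by Lemma \ref{lem:search}(a), the tests in $\Probe$ take $O(n)$ time by \eqref{eq:sums}, and the remaining work takes $O(n)$ time by Lemma \ref{lem:main}.
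\end{proof}

\section{Hamilton cycles from the adjacency matrix}\label{sec:matrix}
We store the answers to our queries, so no pair is queried twice. The successive answers are then independent, and each is positive with probability $p$. In this section the past consists of these answers. Let $x_0$ be the largest power of two not exceeding $(\log n)^{0.1}$, and put
\[
\delta=x_0^{-5},\qquad W=\big[\lceil n/\log\log n\rceil\big],\qquad U=[n]\setminus W.
\]
The purpose of this partition is to ensure that the pairs examined by $\Probe$ have not been queried before.

\subsection{Phase 1: Building paths in each part}
Cover $W$ and $U$ separately by paths, as in Section \ref{sec:greedy}. This time, at the last vertex $v$ of a path, query the pairs from $v$ to the unvisited vertices of its part until an edge is found, and start a new path if there is none. Then test each one-vertex path by reading its row up to the first edge. If the vertex is isolated, output it as a certificate. Finally, return FAILURE if there are more than $2\delta n$ paths.

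\begin{lemma}\label{lem:mgreedy}
Phase 1 receives at most $n$ positive answers. If $p<p^*$ then w.s.h.p.\ it outputs a certificate. If $p\ge p^*$ then w.s.h.p.\ it does not return FAILURE.
\end{lemma}
\begin{proof}
If $k$ paths are built, then building them finds $n-k$ edges and the test finds at most $k$. Every isolated vertex is a one-vertex path, so the second claim follows from Lemma \ref{lem:typical}.

Let $p\ge p^*$. While at least $\delta n/2$ vertices of the current part are unvisited, a path ends at the current vertex with conditional probability at most $e^{-p\delta n/2}\le e^{-0.49\sqrt{\log n}}=o(\delta)$. By \eqref{eq:chernoff}, w.s.h.p.\ at most $\delta n/2$ paths end in this way. At most $\delta n+2$ paths end at other times.
\end{proof}

\subsection{Phase 2: Querying the matrix}
We run Phase 2 of Section \ref{sec:merge} with the following procedures.

$\Pivot(v)$ scans the free vertices of $U$ in increasing order and returns the first neighbor of $v$ that it finds. When called for a rotation, it scans the free vertices of $W$ before those of $U$. If it finds no neighbor, it queries the rest of row $v$ and reports that $v$ is stuck.

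$\Probe(z)$ returns nothing if $z\in U$. If $z\in W$, it lists the usable leaves $u$ given by Lemma \ref{lem:usable} and queries the pairs $zu$, returning the first leaf adjacent to $z$ if there is one.

The test for isolated vertices can only stop the algorithm with a correct answer, and it does not influence the choices made in Phase 2. We therefore leave it out in the next lemma.

\begin{lemma}\label{lem:matrix}
No pair examined by $\Probe$ has been queried before. If $p\ge p^*$, then (C2) holds, and w.s.h.p.\ (C1) holds.
\end{lemma}
\begin{proof}
By Observation \ref{obs:inv}(a), a free vertex has the same $F$-neighbors as after Phase 1, so they lie in its own part. Hence all leaves lie in $U$, and in a rotation $z\in W$ exactly when $y\in W$. A pair between $W$ and $U$ is queried only in a call at one of its two vertices. When $\Probe(z)$ starts, no call has been made at $z$, which has just been marked. Nor has one been made at a leaf of a current tree, since such a leaf was unmarked before its tree was grown and has had degree two ever since. This proves the first claim.

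By Lemma \ref{lem:usable}, a call to $\Probe(z)$ with $z\in W$ therefore leads to a join with probability at least $1-(1-p)^{n/(2x^4)}\ge1/(4x^4)$. Suppose instead that an iteration is idle with $z\in U$. The next iteration has $b=z$, and no pair between this vertex and a free vertex of $W$ has been queried. By \eqref{eq:budget}, at least half of $W$ is free. So the next rotation ends in $W$ with probability at least $1-e^{-p|W|/2}\ge1/2$. Altogether, one of the two iterations is non-idle with probability at least $1/(8x^4)$, which gives (C2).

For (C1), fix $v$. Consider the Phase 2 queries $vw$ in which $w$ lies in $W$ or is non-free at the time. By \eqref{eq:budget} there are $o(n)$ of them. By \eqref{eq:chernoff}, the probability that at least $np/2000$ of them are positive is at most $o(1)^{np/2000}=n^{-\omega(1)}$. Every other Phase 2 query $vw$ belongs to a scan of $\Pivot(v)$, because leaves and arguments of calls are marked. These scans find at most one edge per call, and Phase 1 finds at most two edges at $v$. So w.s.h.p., for every $v$, at most $np/2000+\sqrt{\log n}+2<np/1000$ edges at $v$ are ever found. If $v$ is stuck, these are all of its edges.
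\end{proof}

\subsection{Queries and running time}
\begin{proof}[Proof of Theorem \ref{thm:matrix}]
By Lemmas \ref{lem:mgreedy}, \ref{lem:matrix} and \ref{lem:main}, w.s.h.p.\ the algorithm outputs a Hamilton cycle or a certificate, and for $p<p^*$ it does so in Phase 1. The bounds on queries and time are vacuous for $p=0$, so let $p>0$.

Phase 1 finds at most $n$ edges. Phase 2 finds at most one edge per call, together with w.s.h.p.\ at most $n^{0.1}\log n$ edges at stuck vertices. By \eqref{eq:budget}, the number of positive answers is w.s.h.p.\ at most some $M=n+O(n/x_0)$. By \eqref{eq:chernoff}, w.s.h.p.\ the first $(1+n^{-1/3})M/p$ queries would produce more than $M$ positive answers. This gives the stated bound on the number of queries.

To bound the time, keep the unvisited vertices of each part, and later the free ones, in sorted doubly linked lists. The vertices passed by a scan at $v$ are non-free or non-adjacent to $v$, and they remain so. The next scan of that part at $v$ can thus resume at the first free vertex after the previous stopping point. We locate this vertex by keeping the maximal intervals of non-free vertices in a union--find structure, at a total cost of $O(n+(n/x_0)\log^*n)=O(n)$. The neighbors of a stuck vertex are computed once and stored. Each pair is then examined $O(1)$ times, so Phase 1 and the calls to $\Pivot$ take $O(n/p)$ time.

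By Lemma \ref{lem:matrix}, the pairs examined by $\Probe$ give independent trials with success probability $p$, and each success ends a call. So w.s.h.p.\ $O((n/x+n^{0.9})/p)$ such pairs are examined in the round with parameter $x$. Each costs $O(\log^3x)$ time, and by \eqref{eq:sums} the total is $O(n/p)$. The remaining work takes $O(n)$ time by Lemma \ref{lem:main}.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
For $p<p^*$ we argue as in \cite{anastos}. Repeatedly choose a vertex that lies on no exposed edge, and expose its remaining pairs until an edge appears. Each attempt finds an isolated vertex with conditional probability at least $(1-p)^n\ge n^{-0.995}$. A failed attempt exposes only one edge, so we can make $\lfloor n/2\rfloor$ attempts. They all fail with probability at most $\exp(-n^{0.005}/3)$.

Now let $p\ge p^*$ and fix a set $T$ of at most $\lceil n^{0.1}\rceil$ vertices. For each $v\in T$, count the neighbors $u\notin T$ with $\ell(v,u)\le0.99$. These counts are independent of each other and of $G[T]$, and they are binomial with mean between $0.98np$ and $np$. By the Chernoff bound, each is below $np/1000$ with probability at most
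\[
e^{-0.98np}(1000e)^{np/1000}\le e^{-0.97np}\le n^{-0.96}.
\]
With $t=\lceil n^{0.1}\rceil$, the probability that $t$ vertices are small is thus at most $\binom nt n^{-0.96t}\le(en^{-0.06})^t$. If $np\ge10\log n$, the probability that some vertex is small is at most $n^{1-9.7}$. This proves (a).

If (b) fails, then $G$ contains a tree on at most $201$ vertices, ten of which are small. The expected number of such trees is $O\big(n(np)^{200}e^{-9.7np}\big)=O(ne^{-9np})=o(n^{-7})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
We may assume $t_v<1$, since otherwise the answer is none. If a pair $uw$ is not a known edge, the past says exactly this about it: either it is a non-edge, or $\ell(u,w)>t_u$ and $\ell(w,u)>t_w$. These conditions concern separate pairs, so such pairs remain independent given the past.

For each $u\ne v$ with $uv$ not known, let $T_u=\ell(v,u)$ if $uv\in E(G)$, and $T_u=\infty$ otherwise. The sample returns the $u$ with the least $T_u$, or none if all are infinite. For $t_v\le t<1$, the conditional probability that $T_u>t$ is proportional, as a function of $t$, to $1-p+p(1-t_u)(1-t)$. So the density of $T_u$ at $t$, divided by $\Pr(T_u>t)$, equals
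\[
h_u(t)=\frac{p(1-t_u)}{1-p+p(1-t_u)(1-t)},\qquad\text{and}\qquad
(1-t_u)\frac{p}{1-pt}\le h_u(t)\le\frac p{1-pt}.
\]
By independence, given that the minimum equals $t$, it is attained at $u$ with probability $h_u(t)/\sum_wh_w(t)$. Since $1-t_w\ge0.01$ for $w\notin Z(v)$, this is at most $100/(n-|Z(v)|)\le101/n$ for every $u$, and at least $1/(100n)$ for $u\notin Z(v)$. Summing over $u\in X$ gives both inequalities conditionally on the answer being a vertex. They are trivial conditionally on the answer being none.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:search}]
Let $j=\lfloor(\log n)/8000\rfloor$ and choose the constant $\rho$ so small that $(404\rho)^j\le n^{-9}$. Let $m=O(n)$ bound the number of searches, with $m\ge n$. Stop the algorithm as soon as (c) fails, so that Lemma \ref{lem:sample} applies to every sample taken.

Call a sample \emph{rejected} if it lies in the set being avoided. This has conditional probability at most $101\rho$, and each search contains at most one sample that is not rejected. If $2m$ samples are taken, then at least $m$ of the first $2m$ are rejected. This has probability at most $2^{2m}(101\rho)^m=(404\rho)^m$. Since $j\ge2\sqrt{\log n}$, the same argument shows that $2j$ samples are taken at a given vertex with probability at most $(404\rho)^j\le n^{-9}$. By \eqref{eq:chernoff}, a given vertex is returned by at least $2j$ of the first $2m$ samples with probability at most $(101em/(jn))^{2j}=n^{-\omega(1)}$. So w.s.h.p.\ (a) and (b) hold for the stopped algorithm.

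If $t_u>0.99$, then every edge $uw$ with $\ell(u,w)\le0.99$ is known, so (b) implies that $u$ is small. By Lemma \ref{lem:typical}(a), w.s.h.p.\ $|Z(v)|\le1+4j+n^{0.1}\le2n^{0.1}$ for all $v$, even after the last sample. Hence w.s.h.p.\ we never stop the algorithm, and all three claims hold.
\end{proof}

\end{document}
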